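\documentclass{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}

\title{Hyperbolic groups with polylogarithmic separation profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
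We classify the hyperbolic groups whose separation profile is logarithmic, and more generally those whose profile is bounded by a power of the logarithm. Using JSJ decompositions, we assign a depth $d$ to every hyperbolic group. If $1\le d<\infty$, the profile lies between $(\log n)^d/(\log\log n)^{d-1}$ and $(\log n)^d$. If $d=\infty$, it is at least $\exp(c\sqrt{\log n})$. Examples show that all three bounds are optimal, the last one up to the value of $c$. As a consequence, a one-ended hyperbolic group has logarithmic profile exactly when its boundary is homeomorphic to a continuum of finite length. No assumption is made on torsion.
\end{abstract}

\section{Introduction}

The separation profile of Benjamini--Schramm--Tim\'ar records how hard it is to break the finite subgraphs of a graph into small pieces.

\begin{definition}[\cite{BST}]
For a finite graph $\Gamma$, let $\cut\Gamma$ be the least number of vertices whose removal leaves no component with more than $\frac12|V\Gamma|$ vertices. The \textbf{separation profile} of a bounded degree graph $X$ is
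\[\sep_X(n)=\max\{\cut\Gamma : \Gamma\subset X,\ |V\Gamma|\le n\}.\]
\end{definition}

We write $f\preceq g$ if $f(n)\le Cg(Cn)+C$ for some $C$ and all large $n$, and $f\asymp g$ if $f\preceq g\preceq f$. The profile is monotone under Lipschitz maps with fibres of bounded cardinality \cite[Lemma 1.3]{BST}. Hence a finitely generated group has a well defined profile, which bounds those of its finitely generated subgroups.

Virtually free groups have bounded profile, and Fuchsian groups have logarithmic profile \cite{BST}. Here and below, \emph{Fuchsian} means virtually the fundamental group of a closed hyperbolic surface. Lazarovich--Le Coz \cite{LL} proved that a one-ended hyperbolic group with $\sep_G\preceq\log n$ is Fuchsian or splits over a two-ended subgroup, and that the converse fails. Hume--Mackay \cite[Theorem 1.11]{HM} and Bensaid--Genevois--Tessera \cite{BGT} independently showed that the one-ended non-Fuchsian hyperbolic groups with no such splitting satisfy $\sep_G\succeq n^\epsilon$ for some $\epsilon>0$. In the other direction, the profile is logarithmic if the JSJ decomposition has no rigid vertex \cite[Theorem 1.17]{HM}. Hume and Mackay ask for a classification of the hyperbolic groups with logarithmic profile \cite[Question 1.16]{HM}.

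In this paper we give that classification, and extend it to all powers of the logarithm. By \cite{Dun}, a hyperbolic group is the fundamental group of a finite graph of groups with finite edge groups and finite or one-ended vertex groups. We call the one-ended ones its \textbf{factors}. A one-ended non-Fuchsian hyperbolic group acts on Bowditch's JSJ tree \cite{Bow}, whose vertices are two-ended, hanging or rigid. Collapse all the edges that are not incident to a hanging vertex. We call the stabilisers of the non-hanging vertices of the resulting tree the \textbf{clusters} of the group, following the ``rigid cluster factors'' of Hoda--\'Swi\c atkowski \cite{HS}. Factors and clusters are quasiconvex, hence hyperbolic.

\begin{definition}\label{def:depth}
The \textbf{depth} of a hyperbolic group $G$ is the supremum of the lengths $d$ of sequences $H_1\ge\dots\ge H_d$ in which $H_1$ is a factor of $G$ and, for $j<d$, the group $H_j$ is not Fuchsian and $H_{j+1}$ is a factor of a cluster of $H_j$.
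\end{definition}

Depth $0$ means virtually free. A group whose JSJ tree has no hanging vertex is its own cluster, and so has infinite depth.

\begin{theoremA}\label{thm:A}
Let $G$ be a hyperbolic group of depth $d\ge1$.
\begin{enumerate}
\item If $d<\infty$, then $\dfrac{(\log n)^d}{(\log\log n)^{d-1}}\preceq\sep_G(n)\preceq(\log n)^d$.
\item If $d=\infty$, then $\sep_G(n)\succeq\exp(c\sqrt{\log n})$ for some $c>0$.
\end{enumerate}
\end{theoremA}

The proof occupies Section \ref{sec:A} and goes as follows. We view a cut as a two-colouring and smooth it by a majority rule. The interface between the colours then has no dead ends, and inside a cluster it must branch unless it follows a coset of an edge group. We choose the subgraph to be so long in the direction of these cosets that a small cut cannot follow them to the end, and we count branches. The branching step is close in spirit to the use in \cite{BGT} of a density property of separators due to Lazarovich--Margolis--Mj. For the upper bound we reroute edges inside the hanging surfaces, with logarithmic congestion, until the clusters are joined to each other only by bridges. The first $\ell^2$-Betti number takes the place of strong accessibility, which is why $2$-torsion causes no difficulty.

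Depth one has the following characterisations.

\begin{theoremA}\label{thm:B}
For a one-ended hyperbolic group $G$, the following are equivalent.
\begin{enumerate}
\item $\sep_G(n)\asymp\log n$.
\item $\sep_G(n)\not\succeq(\log n)^2/\log\log n$.
\item $G$ is Fuchsian, or all its clusters are virtually free.
\item $\partial G$ is homeomorphic to a metric continuum of finite length, that is, of finite one-dimensional Hausdorff measure.
\end{enumerate}
An arbitrary hyperbolic group satisfies $\sep_G\preceq\log n$ if and only if all its factors satisfy these conditions.
\end{theoremA}

Condition (iii) also appears in \cite{HS}, in the description of the boundaries that are trees of graphs. A group of finite depth is built from finite and Fuchsian groups by finitely many amalgams and HNN extensions over finite or two-ended groups. Thus \cite[Corollary 1.2]{LL} remains true in the presence of $2$-torsion.

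Our last theorem shows that the bounds of Theorem \ref{thm:A}, and the gap in Theorem \ref{thm:B}, cannot be improved.

\begin{theoremA}\label{thm:C}
There are one-ended torsion-free hyperbolic groups $K_d$, $G_d$ $(d\ge1)$ and $G_\infty$, and constants $c,C>0$, such that
\begin{enumerate}
\item $\sep_{K_d}(n)\asymp(\log n)^d$;
\item $\sep_{G_d}(n)\asymp(\log n)^d/(\log\log n)^{d-1}$;
\item $\exp(c\sqrt{\log n})\preceq\sep_{G_\infty}(n)\preceq\exp(C\sqrt{\log n})$.
\end{enumerate}
\end{theoremA}

The groups $G_d$ and $G_\infty$ are graphs of free groups with cyclic edge groups. Their rigid vertex groups are therefore free, so their boundaries have the property WS of Carrasco \cite{Car}. The second part of \cite[Question 1.16]{HM}, which asks whether WS characterises logarithmic profile, thus has a negative answer. In Remark \ref{rem:amalgam} we also show that the surface amalgams of \cite[Theorem B]{LL}, proved there to have superlogarithmic profile, have profile at least $\exp(c\sqrt{\log n})$.

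For finite $d\ge2$, Theorem \ref{thm:A} determines the profile only up to a power of $\log\log n$, and we leave the following open.

\begin{question}
Is the profile of a hyperbolic group of finite depth $d\ge2$ always equivalent to $(\log n)^d/(\log\log n)^j$ for some integer $j$?
\end{question}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Background}

We write $\tw$ for treewidth and $\Lambda$ for limit sets.

\begin{fact}\label{fact:tw}
Let $\Gamma$ and $\Gamma'$ be finite graphs.
\begin{enumerate}
\item For each $Q\subset V\Gamma$, one can remove at most $\tw\Gamma+1$ vertices so that no remaining component contains more than half of $Q$ \cite{RS}.
\item If $\Gamma\subset X$ has at most $n$ vertices, then $\tw\Gamma\le15\sep_X(n)$. This follows from Dvo\v r\'ak--Norin \cite{DN}; see \cite[Proposition 1.5]{Hume}.
\item The treewidth of $\Gamma$ is the largest treewidth of a block of $\Gamma$.
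\item Suppose that each $x\in V\Gamma$ is assigned a nonempty connected subgraph $\phi(x)\subset\Gamma'$, that $\phi(x)$ and $\phi(y)$ meet or are adjacent whenever $x,y$ are adjacent, and that each vertex of $\Gamma'$ lies in $\phi(x)$ for at most $k$ vertices $x$. Then $\tw\Gamma+1\le k(\tw\Gamma'+1)$.
\end{enumerate}
\end{fact}

To see (iv), replace each bag $B$ of a tree decomposition of $\Gamma'$ by $\{x:\phi(x)\cap B\neq\emptyset\}$.

Let a hyperbolic group $G$ act cocompactly on a tree, without inversions and with two-ended edge stabilisers. A vertex $u$ is \textbf{hanging} if $G_u$ is non-elementary and acts properly and cocompactly on a convex subset of $\mathbb H^2$ with nonempty geodesic boundary, whose boundary lines correspond bijectively and equivariantly to the edges at $u$.

The group $G$ acts geometrically on a tree of spaces $Y$, made of a Cayley graph $Y_v$ of $G_v$ for each vertex $v$ and a $G_e$-orbit of \emph{connecting edges} for each edge $e$. For an oriented edge $e$ with reverse $\bar e$, let $Y^e$ be the half of $Y$ into which $e$ points, and let $Z_e=\Lambda Y^e$. The vertex groups are quasiconvex, the sets $Y^e$ are uniformly quasiconvex, and for all $e$ and $v$
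\begin{equation}\label{eq:halves}
Z_e\cup Z_{\bar e}=\partial G,\qquad Z_e\cap Z_{\bar e}=\Lambda G_e,\qquad \partial G=\Lambda G_v\cup\bigcup_{e\text{ leaving }v}Z_e .
\end{equation}
See \cite[\S1]{Bow}.

\begin{fact}[\cite{BM,Bow,Swa}]\label{fact:bow}
Let $G$ be one-ended and hyperbolic. Then $\partial G$ is a locally connected continuum without cut points. For each $\xi\in\partial G$ the space $\partial G-\{\xi\}$ has finitely many ends; if it has more than one, $\xi$ is a \emph{local cut point}.

If $G$ is not Fuchsian, it acts on its JSJ tree as above, and no two hanging vertices are adjacent. The local cut points are the points of the limit sets of the two-ended and hanging vertex groups.
\end{fact}

Since there are no cut points, each component of $\partial G-\{\xi,\eta\}$ accumulates at both $\xi$ and $\eta$. In particular, both points of a separating pair are local cut points.

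\subsection{Clusters}

\begin{definition}
Let $H$ be a one-ended quasiconvex subgroup of a one-ended hyperbolic group $G$. An \textbf{$H$-cut} of $\partial G$ is a pair $\{\xi,\eta\}\subset\Lambda H$ such that $\Lambda H$ meets at least two components of $\partial G-\{\xi,\eta\}$. We say that $H$ is \textbf{tight} in $G$ if there are finitely many two-ended subgroups of $G$ such that every $H$-cut is the limit set of a conjugate of one of them. We say that $H$ is \textbf{inseparable} in $G$ if there is no $H$-cut.
\end{definition}

\begin{lemma}\label{lem:tight}
Let $H$ be a one-ended quasiconvex subgroup of a cluster of $G$. Then $\Lambda H$ contains only countably many local cut points of $\partial G$, and $H$ is tight in $G$.
\end{lemma}

\begin{proof}
A local cut point $\xi\in\Lambda H$ lies in $\Lambda G_u$ for a two-ended or hanging vertex $u$. In both cases $\xi\in\Lambda G_e$ for an edge $e$ of the JSJ tree; in the second case, apply \eqref{eq:halves} to an edge separating $u$ from the cluster. This gives the first assertion. Write $\Lambda G_e=\{\xi,\xi^*\}$. The point $\xi^*$ depends only on $\xi$, because two-ended subgroups with one common limit point have the same limit set.

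It suffices to show that every $H$-cut has the form $\{\eta,\eta^*\}$. Suppose that some other $H$-cut contains $\eta$ and separates the points $a$ and $b$. Then
\[\Delta=\{\zeta\in\Lambda H-\{a,b,\eta,\eta^*\} : \{\zeta,\eta\}\text{ separates }a\text{ from }b\text{ in }\partial G\}\]
is nonempty and countable. It is closed in $\Lambda H-\{a,b,\eta,\eta^*\}$, since connected open subsets of $\partial G$ are path connected. By Baire's theorem it has an isolated point $\xi$.

As $H$ is quasiconvex, it contains a finite index subgroup of the edge group with limit set $\{\xi,\xi^*\}$. So some $g\in H$ has attracting point $\xi$ and repelling point $\xi^*\ne\eta$, and fixes every end of $\partial G-\{\xi\}$. Write $\partial G-\{\xi,\eta\}=U\sqcup V$, where $U,V$ are open, each contains one of $a,b$, and $\xi^*\in V$. Every end of $\partial G-\{\xi\}$ has a neighbourhood inside $U$ or inside $V$. Hence $U$ and $g^kU$ agree near $\xi$, and the frontier of $U\mathbin{\triangle}g^kU$ is contained in $\{\eta,g^k\eta\}$. The sets $g^k\overline U$ converge to $\xi$, so for large $k$ the set $U\mathbin{\triangle}g^kU$ contains exactly one of $a,b$. Thus $g^k\eta\in\Delta-\{\xi\}$ for large $k$. These points converge to $\xi$, a contradiction.
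\end{proof}

\begin{lemma}\label{lem:betti}
A hyperbolic group $G$ of infinite depth has a one-ended non-Fuchsian quasiconvex subgroup that is its own cluster.
\end{lemma}

\begin{proof}
Let $\beta$ denote the first $\ell^2$-Betti number; see \cite[Chapter 6]{Luck}. It is finite for finitely generated groups and vanishes for finite and two-ended groups. If an infinite group $K$ splits as a finite graph of groups over such subgroups, the Mayer--Vietoris sequence gives
\[\beta(K)=\sum_v\beta(K_v)+\sum_e\frac1{|K_e|}-\sum_v\frac1{|K_v|},\]
where $1/\infty=0$.

If $H$ is a factor of $K$, then $\beta(H)\le\beta(K)$: a spanning tree rooted at $H$ matches the other vertices with distinct incident edges, and $1/|K_e|\ge1/|K_v|$ for each matched pair. Next, let $N$ be a common multiple of the orders of the finite subgroups of $G$. A non-elementary virtually free subgroup of $G$ has $\beta>0$, hence $\beta\ge1/N$ by the formula. So if the JSJ tree of $K\le G$ has a hanging vertex, each cluster $C$ of $K$ satisfies $\beta(C)\le\beta(K)-1/N$.

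Consequently, in a sequence as in Definition \ref{def:depth} with $d>N\beta(G)+1$, some $H_j$ with $j<d$ has no hanging vertex.
\end{proof}

\subsection{The lower bounds}

\begin{proposition}\label{prop:lower}
Let $G=H_1\ge\dots\ge H_d$ be one-ended quasiconvex subgroups of a hyperbolic group $G$.
\begin{enumerate}
\item If each $H_{j+1}$ is tight in $H_j$, then $\sep_G\succeq(\log n)^d/(\log\log n)^{d-1}$.
\item If each $H_{j+1}$ is inseparable in $H_j$, then $\sep_G\succeq(\log n)^d$.
\item If $G$ is tight in itself, then $\sep_G\succeq\exp(c\sqrt{\log n})$ for some $c>0$.
\end{enumerate}
\end{proposition}

We treat the three cases together, taking $d=2$ and $H_1=H_2=G$ in case (iii). Choose a quasiconvex free subgroup $F\le H_d$ of rank three, and let $A$ consist of a basis of $F$ and its inverses. Choose a finite symmetric set $S\supset A$ such that $S\cap H_j$ generates $H_j$ for every $j$. We work in the Cayley graph of $(G,S)$. Let $o$ be the identity, $|x|=\dist(o,x)$ and $B_r=B(o,r)$. Gromov products are based at $o$ unless otherwise indicated. Fix an integer $\delta\ge1$ such that, for all $x,y,z$,
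\[(x|z)\ge\min\{(x|y),(y|z)\}-\delta,\qquad (x|z)_y\le\dist(y,[x,z])\le(x|z)_y+\delta .\]

\begin{definition}
A colouring $\chi:G\to\{0,1\}$ is \textbf{stable} at $x$ if $\chi(xa)=\chi(x)$ for at least three of the six elements $a\in A$. Its \textbf{interfaces} $I_d\subset\dots\subset I_1$ are
\[I_j=\{x\in H_j:\chi(xs)\ne\chi(x)\text{ for some }s\in S\cap H_j\}.\]
\end{definition}

\begin{lemma}\label{lem:stabilise}
Let $\lambda=100|S|^2$, let $Q\subset W\subset G$ be finite, and suppose that $|Q|>k\ge\lambda\sep_G(\lambda|W|)$. Then there is a colouring that is stable on $W$, is not constant on $Q$, and satisfies $|I_1\cap W|\le k$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the subgraph induced on $WB_1$, and let $s=\sep_G(\lambda|W|)$. By Fact \ref{fact:tw}, there is a set $C$ of at most $16s$ vertices such that no component of $\Gamma-C$ contains more than half of $Q$. Distribute these components and the points of $C$ between the two colours so that each colour receives at least a third of $Q$. Extend the colouring arbitrarily to $G$. At most $16|S|s$ edges meeting $W$ are bichromatic.

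As long as some vertex of $W$ is unstable, change its colour. Each change reduces the number of bichromatic $A$-edges meeting $W$, so there are at most $16|S|s<|Q|/3$ changes. Hence both colours still occur in $Q$. Each change creates at most $|S|$ bichromatic edges, so at the end $|I_1\cap W|\le32|S|(1+|S|)s\le k$.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\chi$ be stable everywhere and let $j\le j'$. If $\Lambda I_j$ is finite and $I_{j'}\ne\emptyset$, then $\Lambda H_{j'}$ meets at least two components of $\Lambda H_j-\Lambda I_j$.
\end{lemma}

\begin{proof}
Let $\xi\in\Lambda H_j-\Lambda I_j$. All the points of $H_j$ close enough to $\xi$ have the same colour, since the geodesics joining them in the Cayley graph of $H_j$ are close to $\xi$ and thus avoid $I_j$. So $\chi$ induces a locally constant function on $\Lambda H_j-\Lambda I_j$.

Both colours occur in $H_{j'}$. If $x\in H_{j'}$, the vertices of colour $\chi(x)$ in the tree $xF$ span a forest of minimal degree at least three. This forest has infinitely many limit points, all in $\Lambda H_{j'}$. So the induced function takes both values on $\Lambda H_{j'}-\Lambda I_j$.
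\end{proof}

By compactness we deduce two local statements. The first says that interfaces have no dead ends.

\begin{lemma}\label{lem:escape}
There is an integer $D_0\ge1$ such that, whenever $x\in I_j$ and $\chi$ is stable on $B(x,D_0)$, some $y\in I_j\cap B(x,D_0)$ satisfies $|y|>|x|$.
\end{lemma}

\begin{proof}
Otherwise, for some $j$, there are counterexamples $(\chi_n,x_n)$ with radii tending to infinity. A subsequence of the colourings $g\mapsto\chi_n(x_ng)$ converges pointwise to a colouring that is stable everywhere and has $o\in I_j$. If $y$ belongs to the interface $I_j$ of this limit, then for large $n$ we have $|x_ny|\le|x_n|$, that is, $(x_n^{-1}|y)\ge|y|/2$. So $(y|y')\ge\frac12\min\{|y|,|y'|\}-\delta$ for all $y,y'\in I_j$, and $\Lambda I_j$ has at most one point. By Lemma \ref{lem:limit} it disconnects $\partial H_j$, contrary to Fact \ref{fact:bow}.
\end{proof}

A \textbf{chain} is a sequence $(x_i)$ with $|i-i'|\le\dist(x_i,x_{i'})\le D_0|i-i'|$. A sequence is \textbf{ascending} if $\dist(x_i,x_{i+1})\le D_0$ and $|x_{i+1}|>|x_i|$ for all $i$. An ascending sequence is a chain, and it remains ascending when preceded by a geodesic from $o$ to its first point.

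Choose pairwise non-conjugate maximal two-ended subgroups $P_1,\dots,P_q$ of $G$ such that, for all $j<d$, every $H_{j+1}$-cut of $\partial H_j$ is the limit set of a coset $gP_i$. In case (ii) take $q=0$. We call these cosets \textbf{axes}. By the Morse lemma there is an integer $\sigma$ with the following properties. Every finite chain is within Hausdorff distance $\sigma$ of any geodesic with the same endpoints, and every bi-infinite chain with the same limit set as an axis lies in the $\sigma$-neighbourhood of that axis. In particular, ascending sequences satisfy
\begin{equation}\label{eq:ascending}
(x_0|x_i)\ge|x_0|-\sigma\qquad(i\ge0).
\end{equation}
The $P_i$ form an almost malnormal family. So we can fix an integer $M>2\sigma+5\delta$ such that the $\sigma$-neighbourhoods of two distinct axes meet in a set of diameter less than $M$.

\begin{lemma}\label{lem:junction}
There is an integer $D\ge\max\{M,D_0\}$ with the following property. Let $j<d$, let $(x_i)_{|i|\le2D}$ be a chain in $I_{j+1}$, and let $\chi$ be stable on $B(x_0,D)$. Then at least one of the following holds:
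\begin{enumerate}[label=(\alph*)]
\item some $y\in I_j\cap B(x_0,D)$ is at distance at least $M$ from the chain;
\item $x_{-M},\dots,x_M$ lie in the $\sigma$-neighbourhood of an axis.
\end{enumerate}
\end{lemma}

\begin{proof}
Otherwise take counterexamples with the same $j$ and with $D\to\infty$. Translate them by $x_0^{-1}\in H_{j+1}$ and pass to a pointwise limit. We get an everywhere stable colouring and a bi-infinite chain in $I_{j+1}$ whose $M$-neighbourhood contains $I_j$. Then $\Lambda I_j$ is the pair of endpoints of the chain, and by Lemma \ref{lem:limit} it is an $H_{j+1}$-cut of $\partial H_j$. So the limit chain lies in the $\sigma$-neighbourhood of an axis. Hence (b) holds for some of the counterexamples, a contradiction.
\end{proof}

To count branches, say that $y'$ is a \textbf{child} of $y$ if
\[|y'|\ge|y|+\delta\quad\text{and}\quad(y|y')\ge|y|-\sigma-\delta .\]
The \textbf{descendants} of $y$ are $y$, its children, their children, and so on. Say that $y$ and $y'$ \textbf{diverge} if $(y|y')<\min\{|y|,|y'|\}-\sigma-3\delta$.

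\begin{claim}\label{claim:diverge}
Two points that diverge have no common descendant.
\end{claim}

\begin{proof}
Every descendant $z$ of $y$ satisfies $(y|z)\ge|y|-\sigma-2\delta$, by induction on the number of generations. Indeed, if $z$ descends from the child $y_1$ of $y$, then both $(y|y_1)$ and $(y_1|z)\ge|y_1|-\sigma-2\delta$ are at least $|y|-\sigma-\delta$. A common descendant of $y$ and $y'$ therefore gives $(y|y')\ge\min\{|y|,|y'|\}-\sigma-3\delta$.
\end{proof}

Let $r=2DD_0+\sigma$. For $k\ge1$ put
\[E_k=B_r\cdot\big(\{o\}\cup\{p\in P_1\cup\dots\cup P_q:|p|\le D_0k+2\sigma\}\big)\cdot B_r .\]
The $P_i$ are undistorted, so $|E_k|=O(1+qk)$. The following is the key lemma.

\begin{lemma}\label{lem:branch}
Let $j<d$, $y\in I_{j+1}$, $m\ge1$ and $W=yE_k^{m+1}$. If $\chi$ is stable on $W$ and $|I_1\cap W|\le k$, then $y$ has $m$ pairwise divergent children in $I_j\cap W$.
\end{lemma}

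\begin{proof}
Use Lemma \ref{lem:escape} to build an ascending sequence $y=x_0,x_1,\dots,x_N$ in $I_{j+1}$, stopping at the first $N$ with $B(x_N,D)\not\subset W$. Its points are distinct and lie in $I_1\cap W$, so $N<k$. Lemma \ref{lem:junction} applies to the subchain centred at any index $i\in[2D,N-2D]$. Call such an index a \emph{junction} if (a) holds. Put $i_0=0$, and let $i_{t+1}$ be the first junction that is at least $i_t+2D$, when there is one.

Suppose that $i_t$ is defined. Let $i=i_{t+1}$ if this is defined, and $i=N$ otherwise. We claim that
\begin{equation}\label{eq:step}
x_i\in x_{i_t}E_k .
\end{equation}
If $i-i_t<4D$, this holds because $B_{2r}\subset E_k$. If not, every index in $[i_t+2D,i-2D]$ satisfies (b). By the choice of $M$, consecutive indices do so with the same axis. So $x_{i_t+2D}$ and $x_{i-2D}$ are within $\sigma$ of two points of one axis. These two points are at distance at most $D_0k+2\sigma$ from each other, and within $r$ of $x_{i_t}$ and $x_i$ respectively. This proves \eqref{eq:step}.

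If $i_m$ were undefined, \eqref{eq:step} would give $x_N\in yE_k^m$, and so $B(x_N,D)\subset W$. Thus $i_1,\dots,i_m$ are defined. Let $y_t\in I_j\cap B(x_{i_t},D)\subset W$ be the point given by (a) at $i_t$. Both $|y_t|$ and $(y_t|x_{i_t})$ are at least $|x_{i_t}|-D\ge|y|+D$. With \eqref{eq:ascending}, this shows that $y_t$ is a child of $y$.

Precede $(x_i)$ by a geodesic from $o$ to $y$. The point $y_t$ is at distance at least $M$ from the whole of this longer chain, since the points not covered by (a) are at distance more than $2D$ from $x_{i_t}$. So for $t<u$ we have $\dist(y_t,[o,x_{i_u}])\ge M-\sigma$, whence
\[(y_t|x_{i_u})=|y_t|-(o|x_{i_u})_{y_t}\le|y_t|-M+\sigma+\delta .\]
On the other hand, $|y_u|\ge(y_u|x_{i_u})\ge|x_{i_u}|-D\ge|y_t|\ge(y_t|y_u)$. Therefore
\[(y_t|y_u)\le(y_t|x_{i_u})+\delta<|y_t|-\sigma-3\delta,\]
and $y_t$, $y_u$ diverge.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
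Let $R$ be a large integer and let $Q$ be the ball of radius $R$ in the tree $F$. Then $|Q|\ge5^R$, and $I_d$ meets $Q$ for any colouring that is not constant on $Q$.

Put $m=\lfloor R/\log R\rfloor$ in case (i) and $m=R$ in case (ii), and let
\[k=m^{d-1}R,\qquad W=B_R\,E_k^{(m+1)(d-1)}\,B_{D_0(R+\delta)} .\]
We have $|E_k|=O(R^d)$ in case (i) and $|E_k|=O(1)$ in case (ii). In both cases $|W|\le e^{CR}$, with $C$ independent of $R$.

Suppose that $\lambda\sep_G(\lambda|W|)\le k$, and take the colouring of Lemma \ref{lem:stabilise}. Starting from a point of $I_d\cap Q$, apply Lemma \ref{lem:branch} for $d-1$ generations. We obtain $m^{d-1}$ points of $I_1\cap B_RE_k^{(m+1)(d-1)}$, no two of which have a common descendant, by Claim \ref{claim:diverge}. By Lemma \ref{lem:escape}, each of them begins an ascending sequence $z_0,\dots,z_{R+\delta}$ in $I_1\cap W$. By \eqref{eq:ascending}, the points $z_\delta,\dots,z_{R+\delta}$ are children of $z_0$. So $|I_1\cap W|\ge m^{d-1}(R+1)>k$, a contradiction. Hence $\sep_G(\lambda e^{CR})>m^{d-1}R/\lambda$ for all large $R$. This proves (i) and (ii).

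In case (iii) we have $I_1=I_2$. Take $k=2^R-1$ and $W=B_RE_k^{3R}$, so that $|W|\le e^{CR^2}$. If $\lambda\sep_G(\lambda|W|)\le k$, apply Lemma \ref{lem:stabilise}, and then Lemma \ref{lem:branch} with $m=2$ for $R$ generations. This gives $2^R>k$ distinct points of $I_1\cap W$, a contradiction. So $\sep_G(\lambda e^{CR^2})>(2^R-1)/\lambda$ for all large $R$, which proves (iii).
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
Let a hyperbolic group $G$ act cocompactly on a tree with two-ended edge stabilisers, preserving a bipartition $V_0\sqcup V_1$ of the tree. Suppose that the vertices of $V_1$ are hanging, and that $\sep_{G_v}\preceq(\log n)^k$ for all $v\in V_0$. Then $\sep_G\preceq(\log n)^{k+1}$.
\end{proposition}

The proof uses a variant of the classical heavy--light decomposition of a tree.

\begin{proof}
We first modify the tree of spaces $Y$. For $u\in V_1$, the convex set on which $G_u$ acts is, by Selberg's lemma, the universal cover of a compact orientable surface with geodesic boundary. Cut this surface into right-angled hexagons along disjoint arcs, and let $\mathcal R_u$ be the $1$-skeleton of the lifted tiling. It consists of the boundary \emph{lines} and of the lifted arcs, which we call \emph{rungs}. Each vertex lies on one rung and in two hexagons. The tiling is dual to a trivalent tree, whose edges we identify with the rungs.

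Replace each $Y_u$ by $\mathcal R_u$, using quasi-isometries with uniform constants, and move the end of each connecting edge to a nearest vertex of the line corresponding to its edge of the tree. This gives a bounded degree graph $X$ quasi-isometric to $G$. For $v\in V_0$, let $X_v$ consist of $Y_v$, the connecting edges leaving it, and the lines on which they end. Then $X$ is the disjoint union of the $X_v$, together with the rungs. The connecting edges are coarsely dense along each line, so $X_v$ maps to $Y_v$ by a Lipschitz map with bounded fibres, with constants independent of $v$. By Fact \ref{fact:tw}(ii), subgraphs of $X_v$ with at most $n$ vertices have treewidth $O((\log n)^k)$, uniformly in $v$.

Let $\Gamma\subset X$ have $n\ge2$ vertices. Root each dual tree at an edge, so that every hexagon has one rung above it and two rungs below it. The \emph{weight} of a rung is the number of rungs of $\Gamma$ equal to it or below it. For each hexagon, declare one of its two lower rungs, of least weight, to be \emph{light}. All other rungs are \emph{heavy}. The light rungs form disjoint descending rays in the dual tree. If $f_1,f_2,\dots$ is a maximal such ray, then $f_i$ has weight at most $n/2^i$. So $f_i$ can belong to $\Gamma$ only if $i\le\log_2n$.

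Let $X'$ be $X$ with the light rungs deleted. Every heavy rung is a bridge of $X'$. Indeed, together with the light rays descending from its two ends, it forms a bi-infinite path in the dual tree. This path divides the convex set in two, meets no boundary line, and crosses no other heavy rung. Moreover, each component of $X-\mathcal R_u$ is attached to a single line. It follows that each block of $X'$ is an edge or lies in some $X_v$.

The endpoints of $f_i$ are joined by a path of $X'$ that lies in the $i$ hexagons immediately above $f_1,\dots,f_i$. This follows by induction: the other five sides of the hexagon above $f_i$ are three edges of lines, a heavy rung, and $f_{i-1}$ (or a second heavy rung, if $i=1$). Replace each light rung of $\Gamma$ by such a path, to obtain $\Gamma'\subset X'$. Then $\Gamma'$ has $O(n\log n)$ vertices, so $\tw\Gamma'=O((\log n)^k)$ by Fact \ref{fact:tw}(iii).

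Each hexagon lies immediately above exactly one light rung, so it is used by at most $\log_2n$ of the paths. For each light rung of $\Gamma$ choose an endpoint $x$, and let $\phi(x)$ be the replacing path. For the other vertices put $\phi(x)=\{x\}$. Fact \ref{fact:tw}(i) and (iv) give
\[\cut\Gamma\le\tw\Gamma+1\le(1+2\log_2n)(\tw\Gamma'+1)=O((\log n)^{k+1}).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The lower bound in (i) follows from Lemma \ref{lem:tight} and Proposition \ref{prop:lower}(i), applied to a sequence as in Definition \ref{def:depth}. Part (ii) follows from Lemmas \ref{lem:betti} and \ref{lem:tight} and Proposition \ref{prop:lower}(iii).

We prove by induction on $d\ge0$ that groups of depth at most $d$ have profile $\preceq(\log n)^d$. For $d=0$ they are virtually free. Let $d\ge1$. The profile of a finite graph of groups with finite edge groups is the maximum of the profiles of the vertex groups \cite[Corollary 1.4]{Hume}, so it suffices to consider a factor $H$. If $H$ is Fuchsian, its profile is logarithmic. If not, its clusters have depth at most $d-1$, and Proposition \ref{prop:upper} applies to its collapsed JSJ tree with $k=d-1$.
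\end{proof}

\section{Proof of Theorem \ref{thm:B}}

Condition (iii) says that $G$ has depth one. So the equivalence of (i), (ii) and (iii) follows from Theorem \ref{thm:A}, and so does the final assertion.

For (iv) we use a theorem of Whyburn, Harrold and Eilenberg--Harrold; see \cite{Har,EH}. It states that a continuum $Z$ is homeomorphic to one of finite length if and only if every nondegenerate subcontinuum of $Z$ contains uncountably many local separating points of $Z$. When $Z$ is locally connected, these are its local cut points.

If (iii) fails, some cluster has a factor $H$. By Lemma \ref{lem:tight}, the continuum $\Lambda H$ contains only countably many local cut points of $\partial G$. So (iv) fails.

Now assume (iii). We may suppose that $G$ is not Fuchsian, and we work in the collapsed JSJ tree. Suppose that a nondegenerate continuum $\Theta\subset\partial G$ contains only countably many local cut points of $\partial G$.

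Let $u$ be a hanging vertex. By Fact \ref{fact:bow}, $\Theta\cap\Lambda G_u$ is countable. The edges $e$ leaving $u$ have pairwise disjoint limit sets $\Lambda G_e$, so the sets $Z_e$ are pairwise disjoint by \eqref{eq:halves}. Thus $\Theta$ is covered by countably many disjoint closed sets, each of which is a point or one of these $Z_e$. By Sierpi\'nski's theorem, a continuum has no nontrivial countable partition into closed sets. So $\Theta\subset Z_{e(u)}$ for some edge $e(u)$ leaving $u$.

Suppose that there is a non-hanging vertex $v$ such that $e(u)$ ends at $v$ for every neighbour $u$ of $v$. Then \eqref{eq:halves} gives $\Theta\subset\Lambda G_v$. This is impossible, because $G_v$ is virtually free and so $\Lambda G_v$ is totally disconnected. Hence every non-hanging vertex has a neighbour $u$ with $e(u)$ pointing away from it. Following these edges, we find a ray of the tree containing infinitely many forward edges $e$ with $\Theta\subset Z_e$. The corresponding sets $Y^e$ are uniformly quasiconvex and leave every bounded set, so their limit sets have at most one point in common. This contradiction proves (iv). \qed

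\section{Proof of Theorem \ref{thm:C}}

\subsection{The groups $K_d$}

\begin{lemma}\label{lem:tower}
Let $K$ be a one-ended torsion-free hyperbolic group with $\sep_K\preceq(\log n)^k$. Then $K$ is a quasiconvex inseparable subgroup of a one-ended torsion-free hyperbolic group $K'$ with $\sep_{K'}\preceq(\log n)^{k+1}$.
\end{lemma}

\begin{proof}
Fix a metric on $\partial K$. There is $c>0$ such that every pair of distinct points has a $K$-translate $\{\xi,\eta\}$ of diameter at least $c$. Each component of $\partial K-\{\xi,\eta\}$ accumulates at $\xi$ and $\eta$, so it contains a point at distance at least $c/2$ from both. By uniform local connectedness, it contains a ball of some fixed radius $\epsilon>0$. The pairs of fixed points of nontrivial elements are dense in $\partial K\times\partial K$. Hence there are $g_1,\dots,g_p\in K$ such that, for any two components of the complement of any pair, some conjugate of some $g_i$ has a fixed point in each. We may assume that the $\langle g_i\rangle$ are pairwise non-conjugate maximal cyclic subgroups.

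Form $K'$ by amalgamating $K$ with free groups $F(a_i,b_i)$ along $g_i=[a_i,b_i]$. It is torsion-free, and hyperbolic by \cite{BF}. The vertex group $K$ is quasiconvex. The new vertices are hanging one-holed tori, so Proposition \ref{prop:upper} gives the bound on the profile. In any action of $K'$ on a tree with trivial edge stabilisers, $K$ fixes a vertex. So does each $F(a_i,b_i)$, since $[a_i,b_i]$ lies in no proper free factor, and it must be the same vertex. Hence $K'$ is one-ended.

Let $\xi,\eta\in\Lambda K$, and let $U,V$ be distinct components of $\Lambda K-\{\xi,\eta\}$. Some edge $e$ leaving the vertex of $K$ has $\Lambda K'_e=\{\alpha,\omega\}$ with $\alpha\in U$ and $\omega\in V$. By \eqref{eq:halves}, $Z_e$ contains a component of $\partial K'-\{\alpha,\omega\}$. The closure of this component is connected, contains $\alpha$ and $\omega$, and meets $\Lambda K$ nowhere else. So $U$ and $V$ lie in one component of $\partial K'-\{\xi,\eta\}$.
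\end{proof}

Let $K_1$ be the fundamental group of a closed hyperbolic surface, and let $K_{d+1}=K_d'$. Lemma \ref{lem:tower} and Proposition \ref{prop:lower}(ii) give Theorem \ref{thm:C}(i).

\subsection{The groups $G_d$ and $G_\infty$}

Choose $w\in F(a,b)$ that is not a proper power and is not elliptic in any nontrivial splitting of $F(a,b)$ over a trivial or cyclic subgroup. Such elements exist \cite{Sol,CM}. Put $F_i=F(a_i,b_i)$ and $w_i=w(a_i,b_i)$, and define
\[G_d=\langle F_0,\dots,F_d\mid w_{i-1}=[a_i,b_i],\ 1\le i\le d\rangle,\qquad G_\infty=\langle F_0,F_1\mid w_0=w_1\rangle .\]

\begin{lemma}\label{lem:examples}
The groups $G_d$ $(d\ge1)$ and $G_\infty$ are hyperbolic, one-ended and not Fuchsian. The group $G_{d-1}$ lies in a cluster of $G_d$, and $G_\infty$ is its own cluster.
\end{lemma}

\begin{proof}
The edge groups form a malnormal family in each vertex group, so the groups are hyperbolic \cite{BF}. They are one-ended because no vertex group splits freely relative to its edge groups \cite[Theorem 18]{Wil}.

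We use a standard property of the JSJ tree of a torsion-free group \cite{Bow,GL}. A cyclic subgroup over which the group splits fixes a vertex, and if it fixes a hanging vertex, then it is generated by a power of a simple closed curve, possibly peripheral, on the corresponding surface. Similarly, a cyclic subgroup over which a closed surface group splits is generated by a power of a simple closed curve.

Consider $F_i$, where $i<d$ for $G_d$ and $i\in\{0,1\}$ for $G_\infty$. Then the group splits over $\langle w_i\rangle$. If the group were Fuchsian, or if $F_i$ fixed a hanging vertex, then $w_i$ would be a simple closed curve on the covering surface with fundamental group $F_i$. It would then be elliptic in a free or cyclic splitting of $F_i$, which is excluded. So there is a JSJ tree, and $w_i$ is elliptic in it. By the choice of $w$, the group $F_i$ fixes a vertex $v_i$, which is not hanging.

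When $v_i$ and $v_{i+1}$ are both defined, $w_i$ fixes the segment between them. This segment contains no hanging vertex, since the stabilisers of two edges at a hanging vertex intersect trivially. So all the $v_i$ have the same image in the collapsed tree.
\end{proof}

Lemma \ref{lem:tight} and Proposition \ref{prop:lower}, applied to $G_d\ge\dots\ge G_1$ and to $G_\infty$, now give the lower bounds in Theorem \ref{thm:C}(ii) and (iii).

For the upper bounds, let $Y$ be the tree of spaces of the defining splitting, in which each $Y_v$ is a four-valent Cayley tree. For an edge $e$ leaving $v$, let $\ell_e\subset Y_v$ be the line preserved by the stabiliser of $e$. We take the connecting edges of $e$ to join $\ell_e$ to $\ell_{\bar e}$. They are disjoint and meet the two lines in the same order. There is $N\ge2$ such that each vertex lies on at most $N$ of the lines $\ell_e$, and two of these lines share at most $N$ edges.

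Fix a subgraph $\Gamma\subset Y$ with $n$ vertices, where $n$ is large. We may assume that $\Gamma$ is connected. Let $n_e=|V\Gamma\cap Y^e|$. The \emph{cost} of a two-colouring of $\ell_e\cup Y^e$ is the number of bichromatic edges of $\Gamma$ that lie in $Y^e$ or are connecting edges of $e$. Let $\kappa(e)$ be the least number such that every colouring of $\ell_e$ with one change of colour extends to $Y^e$ at cost at most $\kappa(e)$. Adding colourings modulo $2$, we see that a colouring with $t\ge0$ changes extends at cost at most $t\kappa(e)$. If $n_e=0$, then $\kappa(e)=0$.

\begin{lemma}\label{lem:kappa}
We have $\cut\Gamma\le9+8N\max_e\kappa(e)$.
\end{lemma}

\begin{proof}
Choose $v$ such that $n_e\le n/2$ for all $e$ leaving $v$. As $\Gamma$ is connected, it meets $Y_v$. Let $\Sigma$ be the convex hull of $V\Gamma\cap Y_v$ in $Y_v$. For each edge $f$ of $\Sigma$, give different colours to the two halves of $Y_v-f$, and extend this colouring to $Y$ so that at most $1+N\max\kappa$ edges of $\Gamma$ are bichromatic. Orient $f$ towards a half whose colour is carried by at least $n/2$ vertices of $\Gamma$.

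The finite oriented tree $\Sigma$ has a sink $x$. Remove from $\Gamma$ the vertex $x$ and, for each of the at most four edges of $\Sigma$ at $x$, the endpoints of the bichromatic edges of its colouring. Every remaining component is monochromatic in each of these colourings. If it meets $Y_v$, it does so on the far side of one of the edges at $x$, and so has at most $n/2$ vertices. Otherwise it lies in some $Y^e$ with $e$ leaving $v$, and again has at most $n/2$ vertices.
\end{proof}

Let $e$ end at $v$, and fix a colouring of $\ell_e$ with one change. The connecting edges of $e$ divide $\ell_{\bar e}$ into \emph{gaps}, one of which faces the change. For an edge $f$ of $\ell_{\bar e}$, let $J(f)$ be the set of edges $e'\ne\bar e$ leaving $v$ with $f\subset\ell_{e'}$. Suppose that $f$ is $t$ gaps away from the facing gap. Giving suitable different colours to the halves of $Y_v-f$, we get an extension of cost at most
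\begin{equation}\label{eq:rec}
1+t+\sum_{e'\in J(f)}\kappa(e').
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:C}(iii)]
Let $L=\lceil N\exp(\sqrt{\log n})\rceil$. Pick an edge in each of $L$ consecutive gaps, starting with the facing one. Each $\ell_{e'}$ contains at most $N$ of these edges, so one of them satisfies $\sum_{e'\in J(f)}n_{e'}\le Nn_e/L$. By \eqref{eq:rec},
\[\kappa(e)\le L+N\max\{\kappa(e'):n_{e'}\le n_e\exp(-\sqrt{\log n})\}.\]
After $\lfloor\sqrt{\log n}\rfloor+1$ iterations, only edges with $n_{e'}=0$ remain. So $\kappa(e)\le LN^{\sqrt{\log n}+1}$, and Lemma \ref{lem:kappa} applies.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:C}(ii)]
Say that $v$ has type $i$ if its stabiliser is conjugate to $F_i$. Let $\kappa_i^+$ and $\kappa_i^-$ be the maxima of $\kappa$ over the edges that enter a vertex of type $i$ from one of type $i-1$ and $i+1$ respectively. Put $\kappa^+_{d+1}=\kappa^-_{-1}=0$. Taking $t=0$ in \eqref{eq:rec} gives
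\begin{equation}\label{eq:minus}
\kappa_i^-\le1+N\max\{\kappa_{i-1}^-,\kappa_{i+1}^+\}\qquad(0\le i<d).
\end{equation}
We claim that, for every integer $L\ge2$,
\begin{equation}\label{eq:plus}
\kappa_i^+\le\Big(2+\frac{\log n}{\log L}\Big)\big(1+L+N\kappa_{i+1}^+\big)\qquad(1\le i\le d).
\end{equation}

Let $e$ enter a vertex $v$ of type $i$ from one of type $i-1$, and fix a colouring of $\ell_e$ with one change. Then $\ell_0=\ell_{\bar e}$ is a \emph{commutator line} of $Y_v$, that is, a line labelled by the powers of $[a_i,b_i]$. Each edge of $Y_v$ lies on exactly two commutator lines, and two commutator lines share at most one edge. For a ray $\rho\subset Y_v$ with origin $x$, let $U(\rho)$ be the component of $Y_v-\{x\}$ containing the rest of $\rho$.

Let $f_1$ be an edge in the facing gap of $\ell_0$. Let $\ell_1$ be the other commutator line through $f_1$, and let $\rho_1$ be one of the two rays of $\ell_1-f_1$. Suppose that $\rho_j\subset\ell_j$ has been chosen. Each of the first $L$ edges of $\rho_j$ lies on a second commutator line, which leaves $\ell_j$ at the terminal vertex of that edge along a ray $\rho$. These $L$ sets $U(\rho)$ lie in $U(\rho_j)$, and are disjoint from each other and from $\ell_j$. Let $f_{j+1}$, $\ell_{j+1}$, $\rho_{j+1}$ be the edge, line and ray for which $U(\rho)$ contains the fewest vertices of $\Gamma$. For $s=2+\lfloor\log n/\log L\rfloor$, the set $U(\rho_s)$ contains no vertex of $\Gamma$.

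The lines $\ell_0,\dots,\ell_s$ are distinct, because $U(\rho_{j+1})$ misses $\ell_j$ and meets all the later ones. Colour $Y_v$ so that the colour changes exactly across $f_1,\dots,f_s$ and no connecting edge of $e$ is bichromatic. For $1\le j<s$, the colour on $\ell_j$ changes only across $f_j$ and $f_{j+1}$. On $\ell_s$ it changes only across $f_s$. So for $1\le j\le s$, all but at most $L$ of the vertices of $\Gamma$ on $\ell_j$ have the same colour. Give that colour to the whole half of $Y$ attached along $\ell_j$, at cost at most $L$. The other commutator lines are monochromatic and cost nothing. The lines leading to vertices of type $i+1$ have at most $Ns$ changes in total, and cost at most $Ns\kappa_{i+1}^+$. Adding the $s$ edges $f_j$ gives \eqref{eq:plus}.

Take $L=2$ for $i=d$, and $L=\lceil\log n\rceil$ for $i<d$. Downward induction gives
\[\kappa_i^+=O\Big(\log n\,\Big(\frac{\log n}{\log\log n}\Big)^{d-i}\Big).\]
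By \eqref{eq:minus}, $\max\kappa=O((\log n)^d/(\log\log n)^{d-1})$, and Lemma \ref{lem:kappa} completes the proof of Theorem \ref{thm:C}.
\end{proof}

\begin{remark}\label{rem:amalgam}
Let $G$ be the fundamental group of two closed orientable hyperbolic surfaces glued along a primitive closed geodesic in each. Suppose that both curves are filling, as in \cite[Theorem B]{LL}. A filling curve is not elliptic in any nontrivial cyclic splitting of its surface group. So each surface group fixes a vertex of the JSJ tree, and this vertex is not hanging, since hanging groups are virtually free. As in Lemma \ref{lem:examples}, $G$ is its own cluster. Hence $\sep_G\succeq\exp(c\sqrt{\log n})$.

The introduction of \cite{LL} predicts a logarithmic profile when the curves are not filling. This is false in general. If each curve represents $w$ in an embedded one-holed torus, then $G$ contains $G_\infty$, and the same lower bound holds.
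\end{remark}

\begin{thebibliography}{99}

\bibitem{BST} I. Benjamini, O. Schramm and \'A. Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. 6 (2012).

\bibitem{BGT} O. Bensaid, A. Genevois and R. Tessera, \emph{Coarse separation and splittings in hyperbolic groups}, arXiv:2603.17852.

\bibitem{BF} M. Bestvina and M. Feighn, \emph{A combination theorem for negatively curved groups}, J. Differential Geom. 35 (1992); addendum, ibid. 43 (1996).

\bibitem{BM} M. Bestvina and G. Mess, \emph{The boundary of negatively curved groups}, J. Amer. Math. Soc. 4 (1991).

\bibitem{Bow} B. H. Bowditch, \emph{Cut points and canonical splittings of hyperbolic groups}, Acta Math. 180 (1998).

\bibitem{Car} M. Carrasco Piaggio, \emph{Conformal dimension and canonical splittings of hyperbolic groups}, Geom. Funct. Anal. 24 (2014).

\bibitem{CM} C. H. Cashen and J. F. Manning, \emph{Virtual geometricity is rare}, LMS J. Comput. Math. 18 (2015).

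\bibitem{Dun} M. J. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{DN} Z. Dvo\v r\'ak and S. Norin, \emph{Treewidth of graphs with balanced separations}, J. Combin. Theory Ser. B 137 (2019).

\bibitem{EH} S. Eilenberg and O. G. Harrold, \emph{Continua of finite linear measure I}, Amer. J. Math. 65 (1943).

\bibitem{GL} V. Guirardel and G. Levitt, \emph{JSJ decompositions of groups}, Ast\'erisque 395 (2017).

\bibitem{Har} O. G. Harrold, \emph{Continua of finite degree and certain product sets}, Bull. Amer. Math. Soc. 46 (1940).

\bibitem{HS} N. Hoda and J. \'Swi\c atkowski, \emph{Trees of graphs as boundaries of hyperbolic groups}, arXiv:2312.15827.

\bibitem{Hume} D. Hume, \emph{Separation profiles of free products}, arXiv:2604.24462.

\bibitem{HM} D. Hume and J. M. Mackay, \emph{Connecting conformal dimension and Poincar\'e profiles}, arXiv:2511.10469.

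\bibitem{LL} N. Lazarovich and C. Le Coz, \emph{Hyperbolic groups with logarithmic separation profile}, arXiv:2110.13595.

\bibitem{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{RS} N. Robertson and P. D. Seymour, \emph{Graph minors II. Algorithmic aspects of tree-width}, J. Algorithms 7 (1986).

\bibitem{Sol} B. B. Solie, \emph{Genericity of filling elements}, Internat. J. Algebra Comput. 22 (2012).

\bibitem{Swa} G. A. Swarup, \emph{On the cut point conjecture}, Electron. Res. Announc. Amer. Math. Soc. 2 (1996).

\bibitem{Wil} H. Wilton, \emph{One-ended subgroups of graphs of free groups with cyclic edge groups}, Geom. Topol. 16 (2012).

\end{thebibliography}

\end{document}
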